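# A short proof that frequency LTL over flat structures is in NExp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decker, Habermehl, Leucker, Sangnier and Thoma proved that model checking frequency LTL over flat Kripke structures is in NExp. We give a short proof based on one identity for maximal prefix sums. Its only external ingredient is that integer programming is in NP. An optional refinement of one counting step improves the bound to nondeterministic quasi-polynomial time, and to NP when the nesting depth of until or the cycle length is bounded.

## 1. The problem and the results

A Kripke structure $K=(S,q_0,E,\lambda)$ is a finite directed graph $(S,E)$ with an initial state $q_0$ and a set $\lambda(q)$ of atomic propositions at each state $q$. It is *flat* if each state lies on at most one simple cycle. A *run* is an infinite path starting at $q_0$.

The formulas of frequency LTL (fLTL) are

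$$\varphi ::= p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \mathsf X\varphi \mid \varphi\,\mathsf U^{x/y}\varphi ,$$

where $0\le x\le y$ and $y\ge1$ are integers written in binary. The first four constructs have their usual meaning. The formula $\varphi\,\mathsf U^{x/y}\psi$ holds at position $i$ if $\psi$ holds at some $j\ge i$ and $\varphi$ holds at no fewer than $\frac xy(j-i)$ of the positions $i,\dots,j-1$.

The problem MC(FKS, fLTL) asks, given a flat $K$ and a formula $\Phi$, whether some run of $K$ satisfies $\Phi$ at position 0. We write $N$ for the input length and $|\chi|$ for the number of nodes in the syntax tree of $\chi$. We put $s=|S|$ and $f=|\Phi|$.

### Known results

Without flatness the problem is undecidable [4]. With flatness it is NP-hard, already for LTL [5]. The best upper bound I know of is the main theorem of [1], whose proof occupies Section 4 and both appendices of that paper.

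**Theorem 1** (Decker, Habermehl, Leucker, Sangnier, Thoma). *MC(FKS, fLTL) is in NExp.*

Decker and Pirogov [2] extended the same method, with the same bound, to more general counting constraints and to flat counter systems. See also Decker's dissertation [3].

### What is new

Section 2 gives a complete and much shorter proof of Theorem 1. Section 5 compares it with the proofs in [1, 2] and credits the ideas it shares with them.

Section 3, which is not needed for Theorem 1, analyses the same algorithm more carefully.

**Theorem 2.** *Let $L$ be the largest size of a strongly connected component of $K$, and let $h$ be the nesting depth of until in $\Phi$. Then MC(FKS, fLTL) is decidable in nondeterministic time $N^{O(1+\log L)}$, and also in nondeterministic time $N^{O(1+h)}$. In particular, it is in $\mathrm{NTIME}(N^{O(\log N)})$, and it is in NP if $L$ or $h$ is bounded.*

This confirms the expectation, stated in the conclusion of [1], that bounding $h$ improves the complexity. Whether the general problem is in NP is not settled here.

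Section 4 recovers and improves the corollary of [1] on fCTL\*. The results of [1] on fCTL and CCTL\* are independent of Theorem 1 and are not treated.

We use one standard result.

**Fact** [7, 8]. *Satisfiability over the integers of a Boolean combination of linear inequalities, with integer coefficients written in binary, is in NP.*

(One guesses the truth value of each inequality, which leaves an integer program.)

## 2. Proof of Theorem 1

### Labelled words

A *letter* is a state together with a set of subformulas of $\Phi$, which the letter is said to *carry*. The *annotation* of a run is the infinite word in which each position carries exactly the subformulas true there.

Consider a subformula $\varphi\,\mathsf U^{x/y}\psi$. For a finite word $u$ and a finite or infinite word $w=w_0w_1\cdots$, define

$$b(u)=y\cdot\#\{i : u_i\text{ carries }\varphi\}-x\,|u|,$$

$$V(w)=\sup\{\,b(w_0\cdots w_{j-1}) : w_j\text{ carries }\psi\,\}\ \in\ \mathbb Z\cup\{\pm\infty\},$$

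with $\sup\emptyset=-\infty$. A letter of $uw$ lies either in $u$ or in $w$, so

$$V(uw)=\max\{\,V(u),\ b(u)+V(w)\,\}.\tag{1}$$

An infinite word $w$ *supports* a subformula $\chi$ if the outermost operator of $\chi$ evaluates to true when its arguments are read from the labels:

| $\chi$ | $w$ supports $\chi$ when |
|---|---|
| $p$ | $p\in\lambda(q)$, where $q$ is the state of $w_0$ |
| $\neg\varphi$ | $w_0$ does not carry $\varphi$ |
| $\varphi\wedge\psi$ | $w_0$ carries $\varphi$ and $\psi$ |
| $\mathsf X\varphi$ | $w_1$ carries $\varphi$ |
| $\varphi\,\mathsf U^{x/y}\psi$ | $V(w)\ge0$, for the function $V$ of this subformula |

A position is *correct* if it carries exactly the subformulas supported by the suffix starting there. By induction on subformulas, a word whose states form a run is the annotation of that run if and only if all its positions are correct.

We work with words of the form

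$$W=v_1^{n_1}v_2^{n_2}\cdots v_m^{n_m}\,t^\omega,\tag{2}$$

where $m\ge1$, all $n_j\ge1$, and $v_1,\dots,v_m,t$ are nonempty finite words. The factors $v_j^{n_j}$ are called *blocks*.

### Three lemmas

**Lemma 1 (one change).** *Let $u,v$ be nonempty finite words and $w$ an infinite word. As $k$ runs through $0,1,2,\dots$, the truth value of "$uv^kw$ supports $\chi$" changes at most once.*

*Proof.* If $\chi$ is not an until formula, only the first two letters matter, and they are the same for all $k\ge1$.

Otherwise put $z_k=V(v^kw)$. By (1), $z_{k+1}=F(z_k)$ for the nondecreasing map $F(z)=\max\{V(v),\,b(v)+z\}$. Applying $F$ repeatedly to whichever of $z_0\le z_1$ and $z_0\ge z_1$ holds shows that $(z_k)$ is monotone. Hence $V(uv^kw)=\max\{V(u),\,b(u)+z_k\}$ is monotone in $k$. ∎

**Lemma 2 (linearity).** *Given $\chi$ and $v_1,\dots,v_m,t$, one can construct in polynomial time a Boolean combination of linear inequalities in $n_1,\dots,n_m\ge1$ that holds exactly when the word (2) supports $\chi$.*

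*Proof.* If $\chi$ is not an until formula, only the first two letters matter, and they depend only on whether $n_1=1$.

Otherwise put $B_j=\sum_{i<j}n_i\,b(v_i)$. By (1), $V(W)$ is the maximum of $B_{m+1}+V(t^\omega)$ and the values

$$B_j+k\,b(v_j)+V(v_j)\qquad(1\le j\le m,\ \ 0\le k<n_j).$$

These are monotone in $k$, so only $k=0$ and $k=n_j-1$ matter. The constant $V(t^\omega)=\sup_{k\ge0}\,(k\,b(t)+V(t))$ equals $+\infty$ if $b(t)>0$ and $V(t)>-\infty$, and equals $V(t)$ otherwise. So $V(W)\ge0$ is a disjunction of $2m+1$ linear inequalities, where an inequality with an infinite constant is simply true or false. ∎

**Lemma 3 (few blocks).** *The annotation of every run has the form (2) with $|v_j|,|t|\le s$ and $m\le M:=2s(s+1)^f$.*

*Proof.* Every edge inside a strongly connected component lies on a simple cycle. By flatness, each component is therefore a single state or a single cycle. A run visits at most $s$ components and never returns to one it has left. Each component that it leaves contributes at most two blocks: the full turns of the cycle, and the remainder. The last component contributes $t\,t^\omega$. So the unlabelled run has the form (2) with at most $2s$ blocks.

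Now add the labels one subformula at a time, smaller subformulas first. A position receives $\chi$ exactly when its suffix in the current word supports $\chi$. All copies of $t$ in the tail $t^\omega$ receive the same labels, because the suffixes there repeat.

Consider a block $v^n$, followed by the infinite word $w$, and fix a position of $v$. The suffixes starting at its $n$ copies are $uv^kw$ for $k=n-1,\dots,0$, where $u$ is a fixed nonempty suffix of $v$. By Lemma 1, the new label at this position changes at most once from copy to copy. Over all positions of $v$ there are thus at most $s$ changes. Cutting between copies at these changes splits $v^n$ into at most $s+1$ blocks, each a power of a word of length $|v|$. There are at most $f$ rounds. ∎

### The algorithm

Guess $m\le M$ and nonempty words $v_1,\dots,v_m,t$ of length at most $s$. Check that the states of $v_1\cdots v_m\,t\,t$ form a path from $q_0$ and that the first letter carries $\Phi$. Accept if there are integers $n_1,\dots,n_m\ge1$ such that:

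- **(i)** $n_j=1$ whenever the states of $v_jv_j$ do not form a path;
- **(ii)** in the word $W$ of (2), all positions in the first and last copy of each $v_j$, and in the first copy of $t$, are correct.

*Running time.* The suffixes starting at the positions in (ii) have the forms

$$u\,t^\omega,\qquad u\,v_{j+1}^{n_{j+1}}\cdots v_m^{n_m}t^\omega,\qquad u\,v_j^{\,n_j-1}v_{j+1}^{n_{j+1}}\cdots v_m^{n_m}t^\omega ,$$

where $u$ is a nonempty suffix of $t$ or of $v_j$. The conditions for the third form are imposed under the premise $n_j\ge2$, since otherwise the first copy is the last. So at most $(2m+1)sf$ applications of Lemma 2 express (ii) as a Boolean combination of linear inequalities. By the Fact, the algorithm runs in nondeterministic time polynomial in $N$ and $M$, which is $2^{O(N\log N)}$.

*Completeness.* If a run satisfies $\Phi$, its annotation, written as in Lemma 3, provides an accepting guess.

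*Soundness.* Suppose the algorithm accepts. By the initial check and (i), the states of $W$ form a run. Fix a position of $v_j$ and a subformula $\chi$. By (ii), the truth value of "the suffix supports $\chi$" agrees with the label in both the first and the last copy. By Lemma 1 it has that same value in every copy between them. In the tail $t^\omega$ the suffixes repeat. Hence all positions are correct, and $W$ is the annotation of a run. Its first letter carries $\Phi$, so this run satisfies $\Phi$.

This proves Theorem 1. ∎

## 3. A sharper count: proof of Theorem 2

The algorithm works with any bound $M$ for which Lemma 3 holds, so it suffices to improve that bound.

Fix a run and one of the at most $2s$ blocks $v^n$ of its unlabelled decomposition. Put $\ell=|v|\le L$. Let $I$ be the interval of positions $i$ such that both $i$ and $i+\ell$ lie in this block. For a subformula $\chi$ and $i\in I$, put

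$$d_\chi(i)=[\chi\text{ holds at }i+\ell]-[\chi\text{ holds at }i]\ \in\{-1,0,1\}.$$

Let $c(\chi)$ be the number of nonzero terms of $d_\chi$. Let $a(\chi)$ be the greatest length of a subsequence of nonzero terms with alternating signs. Within each residue class modulo $\ell$ the nonzero terms alternate, so

$$c(\chi)\le L\,a(\chi).\tag{3}$$

Two consecutive copies of $v$ have different annotations only if some $d_\chi$ is nonzero in the first of them. So if $C$ bounds $c(\chi)$ for all runs, blocks and subformulas, then Lemma 3 holds with

$$M=2s(1+fC).\tag{4}$$

**Lemma 4.** *If $\chi$ is $\varphi\wedge\psi$ or $\varphi\,\mathsf U^{x/y}\psi$, then*

$$a(\chi)\le1+\min\{\,c(\varphi)+c(\psi),\ \ a(\varphi)+2c(\psi),\ \ a(\psi)+2c(\varphi)\,\}.$$

*Proof.* We first prove an analogue of Rolle's theorem.

> If $i<j$ lie in $I$ and $d_\chi(i)=-d_\chi(j)=\varepsilon\neq0$, then $d_\varphi(k)=\varepsilon$ or $d_\psi(k)=\varepsilon$ for some $k$ with $i\le k<j$.

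For a conjunction, take $k=i$. For an until formula, let $Z_k$ be the value of $V$ on the suffix of the annotation starting at $k$. Let $u$ and $u'$ be the factors of the annotation on $[i,j)$ and $[i+\ell,j+\ell)$.

Suppose $\varepsilon=1$, so that $Z_i<0\le Z_{i+\ell}$ and $Z_{j+\ell}<0\le Z_j$. If there is no suitable $k$, then whenever a letter of $u'$ carries $\varphi$, so does the corresponding letter of $u$, and likewise for $\psi$. Thus $b(u')\le b(u)$ and $V(u')\le V(u)$. By (1),

$$Z_{i+\ell}=\max\{V(u'),\,b(u')+Z_{j+\ell}\}\le\max\{V(u),\,b(u)+Z_j\}=Z_i ,$$

a contradiction. For $\varepsilon=-1$, exchange the shifted and unshifted positions.

Now let $r=a(\chi)$, which we may assume positive. Apply the statement to consecutive terms of an alternating subsequence of $d_\chi$ of length $r$. This gives $r-1$ alternating signs at strictly increasing positions, each a term of $d_\varphi$ or of $d_\psi$. Hence $r-1\le c(\varphi)+c(\psi)$.

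Delete the at most $c(\psi)$ terms taken from $d_\psi$. Each deletion shortens the longest alternating subsequence by at most two, so $a(\varphi)\ge r-1-2c(\psi)$. The third bound is symmetric. ∎

The other operators are immediate. We have $d_p=0$ and $d_{\neg\varphi}=-d_\varphi$. Also $d_{\mathsf X\varphi}(i)=d_\varphi(i+1)$ except at the last point of $I$. So $a$ and $c$ vanish on propositions, and each grows by at most one under a unary operator.

**The bound in terms of $L$.** Put $e=2+\lceil\log_2L\rceil$, so that $2L\le2^{e-1}$. We show by induction that $a(\chi)\le|\chi|^e$. Only binary operators need an argument. Since the bound in Lemma 4 is symmetric, we may assume $|\psi|\le|\varphi|$, and hence $2|\psi|\le|\chi|$. By Lemma 4 and (3),

$$
\begin{aligned}
a(\chi)&\le1+|\varphi|^e+2L\,|\psi|^e\\
&\le1+|\varphi|^e+|\psi|\,(2|\psi|)^{e-1}\\
&\le(1+|\varphi|+|\psi|)\,|\chi|^{e-1}=|\chi|^e .
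\end{aligned}
$$

So we may take $C=Lf^e$ in (4), which gives $M=N^{O(1+\log L)}$. Here it matters that formulas are written out without sharing subformulas, as they are in [1].

**The bound in terms of $h$.** Clearly $c(\varphi\wedge\psi)\le c(\varphi)+c(\psi)$. By Lemma 4 and (3),

$$c(\varphi\,\mathsf U^{x/y}\psi)\le L\,\bigl(1+c(\varphi)+c(\psi)\bigr).$$

By induction, $c(\chi)\le|\chi|\,L^{g}$ whenever $\chi$ has until depth at most $g$. So we may take $C=fL^h$ in (4), which gives $M=N^{O(1+h)}$.

This proves Theorem 2. ∎

## 4. Branching time

The logic fCTL\* adds formulas $\mathsf E\varphi$ to fLTL. Such a formula holds at a position if some infinite path from the current state satisfies $\varphi$.

**Corollary.** *Model checking fCTL\* over flat Kripke structures is in ExpSpace, as shown in [1], and in fact in deterministic space $N^{O(\log N)}$.*

*Proof.* Take an innermost subformula $\mathsf E\varphi$, so that $\varphi$ is in fLTL. Decide it at each state by making that state initial, and replace it by a fresh proposition recording the answers. Repeat until an fLTL formula remains, and decide that formula. This takes at most $sf+1$ calls to MC(FKS, fLTL), on inputs of polynomial size. Nondeterministic time $T$ can be simulated in deterministic space $O(T)$. Theorem 1 therefore gives the first bound, and Theorem 2 gives the second. ∎

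## 5. Comparison and credit

The plan of guessing a labelled path schema and then solving for the loop counts is that of [1], which builds on [6, 9]. The observation that truth at a fixed place in a loop changes at most once is also made in [1]. Both [1] and [2] check a loop through its first and last iterations.

Identity (1) is the familiar recurrence for a maximal prefix sum, a relative of Lindley's recursion. As I recall it, the SMT encoding of [2] also propagates best balances backwards. The induction in Section 3 uses the standard device of charging the smaller subtree.

The simplification comes from basing the whole argument on $V$. Correctness of a label then becomes an exact linear condition on the exponents, whether the label is present or absent. The proofs in [1, 2] instead introduce a sufficient syntactic condition, called consistency. They must prove it sound, and then show that schemas can be reshaped to meet it.

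| In [1] | Here |
|---|---|
| Augmented path schemas with auxiliary counters and guards | Labelled words of the form (2) |
| Consistency, with four alternatives for until, one of them with three subcases | The condition $V\ge0$ |
| Soundness through cases on good, neutral and bad loops | Lemma 1 |
| A decomposition lemma bounding the transition zone of a loop $P$ by $y\lvert P\rvert$ iterations, which are then unfolded | Cut where a label changes; no estimate is needed |
| Preservation of consistency under cutting, unfolding and duplicating loops | Not needed |
| Separate constructions for the final loop, rows, stable loops and unstable loops | Lemma 3 |
| The NP bound for LTL over flat counter systems [6] | Lemma 2 and integer programming |
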